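# One shadow suffices: sharp measurement counts for tomography of the two-body reduced density matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shadow tomography recovers the two-body reduced density matrix (2-RDM) from occupations measured in rotated orbital bases, and $N$-representability conditions have been observed to reduce the number of bases, or shadows. In this Letter we establish how many shadows exact recovery requires. For general states in $r$ spin orbitals the number is exactly $r(r+1)/2$. For states with $r_a$ active orbitals, the D and Q conditions lower it to $O(r+r_a^4/r^2)$. With four filled and four empty auxiliary orbitals, a single fixed orbital rotation determines the 2-RDM of every state, and eight auxiliary orbitals is the minimum for $r\ge165$. With $2r$ auxiliary orbitals, a single rotation also attains the optimal single-copy shot count at half filling, up to a logarithm.

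*Introduction.—* Shadow tomography [1,2] estimates many observables from a common set of randomized measurements. For fermions the natural measurements are occupations of rotated orbitals [3,4]. Their shot cost is now known up to a logarithm [5], but the protocol that attains it draws a new circuit for every shot. Deterministic schedules for the 2-RDM use $O(r^2)$ circuits [6].

Avdic and Mazziotti [7] showed numerically that a few random bases give accurate 2-RDMs when combined with $N$-representability conditions [8,9]. The method has since been refined and run on hardware [10]. These studies do not prove how many bases are needed, or when the conditions help. Exact counts of orbital settings are known for two electrons in two spatial orbitals [11], and a dimension bound is known for bosons [12].

Circuit counts can also be lowered by enlarging the measurement. Empty auxiliary modes are used in Refs. [12–14], but a single setting then needs $\Omega(r^2)$ of them, as one sees by counting two-electron outcomes. Bell measurements give a single setting with one ancilla qubit per orbital, using gates that are not orbital rotations [15]. A constant number of Gaussian unitaries suffices if each shot is preceded by one of exponentially many random Majorana monomials [16].

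In this Letter we find the exact number of shadows for general states and prove that $N$-representability gives a quadratic saving for active-space states. We then reduce the number to one for all states by adding eight orbitals, a number independent of system size. Both savings come from orbitals whose occupations are pinned at zero or one. We first develop the linear algebra of shadows and then prove the results in Table I.

| States | Resources | Shadows |
|---|---|---|
| arbitrary | any $N$-representability conditions, or none | exactly $r(r+1)/2$ |
| $r_c$ core orbitals | D condition only | $\Omega(r_c^4/r^2)$ |
| $r_a$ active orbitals | D and Q conditions | $O(r+r_a^4/r^2)$ |
| arbitrary | 8 auxiliary orbitals | 1 |

*Table I. Number of orbital bases for exact recovery of the 2-RDM.*

*Theory.—* Consider $N$ electrons in $r\ge4$ spin orbitals, and put $d=r(r-1)/2$. For a set $I$ of orbitals, let $\hat a_I$ be the product of their annihilation operators in increasing order. The 2-RDM is the $d\times d$ matrix on $\Lambda^2\mathbb C^r$ with elements

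$$D_{II'}=\langle \hat a_I^\dagger \hat a_{I'}\rangle,\qquad |I|=|I'|=2. \tag{1}$$

A shadow measures the occupations $\hat n_p$ of the orbitals $\hat b_p=\sum_iU_{pi}\hat a_i$, where $U$ is a complex unitary with rows $u_p$. Its pair data are

$$S^{pq}=(u_p\wedge u_q)^\dagger D\,(u_p\wedge u_q),\qquad \sum_{q\ne p}S^{pq}=(N-1)\,u_p^\dagger\gamma u_p, \tag{2}$$

where the 1-RDM $\gamma$ is obtained by contracting $D$. The D and Q conditions are

$$D\succeq0,\qquad Q=1-\gamma\otimes1-1\otimes\gamma+D\succeq0. \tag{3}$$

The program of Ref. [7] minimizes the energy subject to Eqs. (2) and (3), the trace condition and the G condition.

It is useful to allow nonorthogonal bases. For a basis $u_p$ with dual basis $v_p$, let $x_p=u_pv_p$ be the rank-one projectors. Define a bilinear product of matrices by $(uv)\wedge(u'v')=(u\wedge u')(v\wedge v')$. In an orthonormal basis, $S^{pq}=\mathrm{Tr}[D\,(x_p\wedge x_q)]$.

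Whether such matrices span a given space is decided by minors, which are rational functions of the basis vectors. One spanning example therefore implies spanning on a dense Zariski-open set of bases, and finitely many such conditions can be met at once. The unitary group is connected and Zariski dense in $GL(r,\mathbb C)$, so these conditions then hold with probability one for independent Haar-random bases.

**Lemma.** *The following hold with probability one for independent Haar-random bases.*

1. *The $x_p$ of $r+1$ bases span all matrices on $\mathbb C^r$.*
2. *The $x_p\wedge x_q$ of $r(r+1)/2$ bases span all matrices on $\Lambda^2\mathbb C^r$.*
3. *Let $P$ be the orthogonal projector onto a fixed subspace $\mathcal A$ of dimension $r_a\le r-2$, and put*
$$g=\left\lceil \frac{r_a^2}{\lfloor (r-r_a)/2\rfloor}\right\rceil. \tag{4}$$
*The $Px_pP\wedge Px_qP$ of $\max\{1,g(g-1)/2\}$ bases span all matrices on $\Lambda^2\mathcal A$.*

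*Proof.* Let $e_i$ be the standard basis and $f_i$ its dual. For part 1, take this basis and, for each $i$, the basis $u_i=e_i$, $u_j=e_j+e_i$ for $j\ne i$. The latter gives $x_j=e_jf_j+e_if_j$, so all matrix units are obtained. Part 2 is proved by induction in the Supplemental Material (SM).

For part 3, let $\mathcal A$ be spanned by the first $r_a$ coordinates. Given any $r-r_a$ matrices $\alpha_p\beta_p$ on $\mathcal A$ of rank at most one, put $X=(\alpha_1,\dots,\alpha_{r-r_a},1)$, where the last block is the identity on $\mathcal A$. Let $Y$ have the rows $\beta_p$ followed by the block $1-\sum_p\alpha_p\beta_p$. Then $XY=1$.

Append to the rows of $X$ a basis of the left null space of $Y$. The result is invertible, and the first $r_a$ columns of its inverse form $Y$. Its columns are thus a basis with $Px_pP=\alpha_p\beta_p$ for $p\le r-r_a$. Now divide the $r_a^2$ matrix units into $g$ groups of size at most $\lfloor(r-r_a)/2\rfloor$, and use one basis for each pair of groups, or a single basis if $g=1$. Every product of two matrix units is obtained. ∎

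We next introduce reference orbitals $\hat c_\mu$. Each starts filled and is mixed equally with its own empty *flag* orbital, which takes no further part until the final readout. The flags reveal the reference occupations $\nu_\mu\in\{0,1\}$, which are independent and uniform. Drawing randomness from measured ancillas is an idea used in Refs. [17,18].

A unitary $U$ then mixes the system and reference orbitals. Together with the flag mixing, this is one fixed orbital rotation. For a set $J$ of outputs,

$$\hat b_J=\sum_{I,A}\det U[J;I\cup A]\;\hat a_I\hat c_A,$$

where $I$ and $A$ run over system and reference sets with $|I|+|A|=|J|$. Write $\hat n_J=\hat b_J^\dagger\hat b_J$ and $\nu_A=\prod_{\mu\in A}\nu_\mu$. Conditioned on the flags, $\langle\hat c_A^\dagger\hat c_{A'}\rangle=\delta_{AA'}\nu_A$. Hence

$$\langle\hat n_J\rangle_\nu=\sum_A\nu_A\sum_{I,I'}\overline{\xi^{JA}_I}\,\xi^{JA}_{I'}\,\langle\hat a_I^\dagger\hat a_{I'}\rangle,\qquad \xi^{JA}_I=\det U[J;I\cup A]. \tag{5}$$

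Every $\nu$ occurs, so the measured distribution fixes each coefficient of this multilinear polynomial. When $|J|=|A|+2$, the coefficient is $\xi^\dagger D\xi$, with no contribution from higher RDMs. Taking $|A|=2$ gives of order $r^4$ linear equations for $D$ from one shadow, whereas Eq. (2) gives $d$.

*Results.—* We begin without auxiliary orbitals.

**Theorem 1.** *Let $2\le N\le r-2$. With probability one, the pair data of $r(r+1)/2$ Haar-random shadows determine every 2-RDM. Conversely, take any smaller set of bases and any full-rank $N$-electron state. There is a state with a different 2-RDM and the same distribution of occupation strings in each of these bases.*

*Proof.* Sufficiency is part 2 of the Lemma. The converse is a dimension count like the bosonic one of Ref. [12].

Hermitian matrices $F$ on $\Lambda^2\mathbb C^r$ with zero contraction form a space of dimension at least $d^2-r^2$. In any orthonormal basis, their diagonal elements obey $r$ independent relations $\sum_{q\ne p}F^{pq}=0$. A vanishing diagonal therefore imposes at most $d-r$ conditions. With fewer than $d+r=r(r+1)/2$ bases, some such $F\ne0$ has zero diagonal in all of them.

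Let $\hat F$ be the corresponding two-body operator on $N$ electrons. Its expectation in a determinant is the sum of $F^{pq}$ over the occupied pairs, so $\hat F$ has zero diagonal in each measured basis. The inclusion matrix of pairs in $N$-element sets has rank $d$ when $2\le N\le r-2$ [19]. Thus $\hat F=0$ would make the diagonal of $F$ vanish in every basis, contradicting the Lemma.

For full-rank $\rho$ and small $t\neq0$, the operator $\rho+t\hat F$ is a state with the same distributions. Its expectation of $\hat F$ differs by $t\,\mathrm{Tr}\hat F^2\ne0$, so its 2-RDM differs. ∎

Both states in the converse are physical, so no $N$-representability condition can separate them. The conditions do help when occupations are pinned, much as positivity helps in low-rank state tomography [20]. Call a natural orbital *core*, *active* or *virtual* if its occupation is one, fractional or zero. Let $r_c$ and $r_a$ count the first two kinds, and put

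$$m_0(k)=\frac1d\left[\binom k2^2-k^2\right].$$

**Theorem 2.** *Fix a state with $2\le N\le r-2$ and $r_a\le r-2$. Its natural orbitals need not be known.*

1. *With probability one, its 2-RDM is the only matrix that satisfies the D and Q conditions and the pair data of $\max\{r+1,\,g(g-1)/2\}$ Haar-random shadows.*
2. *With the D condition alone, pair data from fewer than $m_0(r_c)$ bases never determine it.*
3. *Suppose the state has full rank on its active space, with at least two active electrons and two active holes. Then pair data from fewer than $m_0(r_a)$ bases never determine it, even with exact $N$-representability.*

*Proof.* Let $D'$ be feasible, with two-hole matrix $Q'$. By Eq. (2) and part 1 of the Lemma, $D'$ has the true 1-RDM. Hence $X=D'-D=Q'-Q$. In the natural orbitals, with occupations $\gamma_i$,

$$\sum_{j\ne i}D'_{ij,ij}=(N-1)\gamma_i,\qquad \sum_{j\ne i}Q'_{ij,ij}=(r-N-1)(1-\gamma_i). \tag{6}$$

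Positivity forces every row of $D'$ containing a virtual index to vanish, and likewise every row of $Q'$ containing a core index. The same holds for $D$ and $Q$. Thus $X$ is supported on active pairs. Its pair data vanish, so $X=0$ by part 3 of the Lemma.

For the lower bounds, take a $k$-dimensional orbital subspace and $m<m_0(k)$ bases. Zero contraction and zero pair data impose at most $k^2+md<\binom k2^2$ conditions. Some Hermitian $X\ne0$ supported on pairs from the subspace satisfies them all.

On core pairs, $D$ is a decoupled identity block. Hence $D\pm tX\succeq0$ for small $t$, which proves part 2.

On the active space, contraction to two particles is surjective, because its adjoint $F\mapsto\hat F$ is injective by the argument in Theorem 1. A small perturbation of the full-rank active state therefore changes its 2-RDM by $tX$. Its trace and 1-RDM are unchanged, and so are the other blocks of $D$. This proves part 3. ∎

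Using Theorem 1 when $r_a>r/2$, we see that $O(r+r_a^4/r^2)$ shadows always suffice. This order is optimal when $r_a\ge r^{3/4}$. For large $r$ and $r_a\le0.8\,r^{3/4}$, the program of Ref. [7] is exact with $r+1$ shadows, whatever its objective function. By contrast, the D condition alone needs $\Omega(r^2)$ shadows when a fixed fraction of the orbitals are core. This is a rigorous counterpart of the gap between D and DQ observed in Ref. [7].

We now turn to the main result.

**Theorem 3.** *There is a single orbital rotation on the system and eight auxiliary orbitals, four filled and four empty, whose occupation statistics determine the 2-RDM of every state by linear inversion, for every $N$.*

*Conversely, suppose that one rotation with $\ell$ auxiliary orbitals, each filled or empty, determines all 2-RDMs for $N=2$ and $N=r-2$. If $r\ge23\ell+4$, at least four of these orbitals are filled and at least four are empty. In particular, eight is the minimum for $r\ge165$.*

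*Proof of sufficiency.* Use four references, labeled by $\mu$ modulo 4, and their flags. Let $W$ be a generic complex $r\times4$ matrix, let $R_{\alpha\mu}=\mathrm i^{\alpha\mu}/2$, and take

$$U=\begin{pmatrix}1&0\\0&R\end{pmatrix}\exp\begin{pmatrix}0&\theta W\\-\theta W^\dagger&0\end{pmatrix}=\begin{pmatrix}1&\theta W\\-\theta RW^\dagger&R\end{pmatrix}+O(\theta^2). \tag{7}$$

We show that the equations from Eq. (5), suitably rescaled, determine $D$ in the limit $\theta\to0$.

First fix a set $T$ of three system indices. Let $w_\mu\in\mathbb C^T$ be the restricted columns of $W$, and let $*:\mathbb C^T\to\Lambda^2\mathbb C^T$ be the linear Hodge isomorphism. For $J=T$ and $A=\{\mu\}$, we have $\xi/\theta\to *w_\mu$. Next add the reference output $\alpha$ to $J$ and take $A=\{\mu,\mu+1\}$. Expansion along the new row shows that $\xi/\theta$ tends to a nonzero multiple of

$$*(\mathrm i^\alpha w_\mu-w_{\mu+1}).$$

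By polarization with $\alpha=0,1$, the Hermitian form $H(y,y')=(*y)^\dagger D(*y')$ is known on the pairs $(w_\mu,w_\mu)$ and $(w_\mu,w_{\mu\pm1})$. For generic $W$, any three of the $w_\mu$ form a basis of $\mathbb C^T$. Thus each $H(w_\mu,\cdot)$ is known, and hence $H$ is known. This gives every $D_{II'}$ with $|I\cup I'|\le3$.

Now let $J=K$ consist of four system indices, and let $|A|=2$. Then $\xi_I/\theta^2$ tends to $\pm\det W[K\setminus I;A]$ for $I\subset K$, and to zero otherwise. The only unknown elements on $K$ are the six $D_{I,K\setminus I}$. The six choices of $A$ give linear equations for them with coefficients

$$C_{AI}=\pm\,\overline{\det W[K\setminus I;A]}\;\det W[I;A]. \tag{8}$$

The determinant of $C$ is a nonzero polynomial in $W$ and $\overline W$. To see this, treat the two as independent variables. Set the rows of $W$ in $K$ equal to the identity matrix, and choose $\overline W$ with all $2\times2$ minors nonzero. Then $C$ is diagonal and invertible. Hence, for almost every $W$, all these systems are invertible.

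The limiting equations thus determine $D$. Full rank persists under small perturbations, so the actual equations determine $D$ for all sufficiently small $\theta>0$.

*Proof of necessity.* Take $N=2$, put $M=r+\ell$, and suppose that the set $A$ of filled auxiliary orbitals has $|A|\le3$. Let $U$ now denote the whole $M\times M$ rotation. An outcome is a set $J$ of size $|A|+2$, and its probability is $\xi^{JA\dagger}D\,\xi^{JA}$. By Laplace expansion this equals $\eta_J^\dagger\widetilde D\eta_J$. Here $\widetilde D$ is the image of $D$ under a fixed isometric embedding into $\Lambda^2\mathbb C^M$, and

$$\eta_J=\Big(\prod_{\mu\in A}\iota_\mu\Big)e_J,$$

where $\iota_\mu$ is bilinear contraction with column $\mu$ of $U$.

For each four-element set $K$ of outputs we construct a matrix that no outcome detects. Since $|A|\le3$, some nonzero $\kappa\in\mathbb C^K$ satisfies $\iota_\mu\kappa=0$ for all $\mu\in A$. Choose a diagonal unitary $\Delta$ with $\Delta\bar\kappa=\kappa$. Writing $\eta|_K$ for the projection of $\eta$ onto $\Lambda^2\mathbb C^K$, define $F_K$ by

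$$(\eta^\dagger F_K\eta')\,e_K=\big[(\Delta\otimes\Delta)\,\bar\eta|_K\big]\wedge\eta'|_K. \tag{9}$$

Its nonzero elements connect complementary pairs in $K$. The $\binom M4$ matrices $F_K$ are therefore linearly independent, and $\eta_J^\dagger F_K\eta_J=0$ unless $K\subseteq J$.

If $K\subseteq J$, then $\eta_J|_K$ is a combination of vectors $\iota_\mu\iota_\lambda e_K$. These satisfy

$$\kappa\wedge\iota_\mu\iota_\lambda e_K=\iota_\mu\iota_\lambda(\kappa\wedge e_K)=0.$$

Hence $\eta_J|_K=\kappa\wedge y$ for some $y$. Both factors in Eq. (9) then contain $\kappa$, so again $\eta_J^\dagger F_K\eta_J=0$.

The embedded matrices have codimension $\binom M2^2-d^2\le\ell M(M-1)^2$. This is less than $\binom M4$ when $M-4\ge24\ell$, that is, when $r\ge23\ell+4$. The embedded space therefore meets the span of the $F_K$ nontrivially, and some $X\ne0$ on $\Lambda^2\mathbb C^r$ is undetected by every outcome.

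Passing to $X+X^\dagger$ or $\mathrm i(X-X^\dagger)$, we may take $X$ Hermitian. Summing over outcomes gives $\mathrm{Tr}X=0$. For small $t$, the matrices $1/d\pm tX$ are then distinct two-electron states with identical statistics. So at least four auxiliary orbitals are filled. Exchanging particles and holes gives the claim about empty orbitals from $N=r-2$. ∎

Theorem 3 concerns exact statistics. With more references, one shadow is also statistically efficient.

**Theorem 4.** *Use $r$ references and their flags. Draw $W\in U(r)$ once from the Haar measure, and fix*

$$U=\frac1{\sqrt2}\begin{pmatrix}1&W\\1&-W\end{pmatrix}.$$

*With probability $1-O(r^4e^{-cr})$ over $W$, for an absolute constant $c>0$, the following holds for all states. Each 2-RDM element has an unbiased single-shot estimator of variance at most $128r^2+O(r^{3/2})$. Consequently, $O(r^2\epsilon^{-2}\log(r/\delta))$ shots give all elements within $\epsilon$ with probability at least $1-\delta$.*

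*Proof.* Let $z_p=2n_p-1$ and $s_\mu=2\nu_\mu-1$, with products over sets written $z_J$ and $s_A$. Let colons denote the fully antisymmetrized product of creation and annihilation operators, so that $\hat z_J=2^{|J|}{:}\hat b_J^\dagger\hat b_J{:}$. This product is multilinear and alternating, and it factorizes between system and reference.

The derivation of Eq. (5) therefore applies to $\hat z_J$, with $\nu_A$ replaced by $s_A$ and the RDM elements replaced by $\Gamma_{II'}=2^{|I|}\langle{:}\hat a_I^\dagger\hat a_{I'}{:}\rangle$. The $s_A$ are orthonormal random variables. For $J$ among the first $r$ outputs we obtain

$$\mathbb E[s_Az_J]=2^{-|J|}\sum_{I,I'\subseteq J}\pm\,\overline{\det W[J\setminus I;A]}\,\det W[J\setminus I';A]\;\Gamma_{II'}, \tag{10}$$

where $|I|=|I'|=|J|-|A|$ and the signs do not depend on $A$.

Let $w_\mu$ be the columns of $W$ restricted to a four-element set $K$. The SM shows that, with the stated probability, every matrix unit $E$ on every $\mathbb C^K$ has an expansion

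$$E=\sum_\mu h_\mu w_\mu w_\mu^\dagger,\qquad\|h\|^2\le2r. \tag{11}$$

Given such expansions of $E$ and $E'$, put $t_{\mu\lambda}=h_\mu h'_\lambda+h_\lambda h'_\mu$. Since $w_\mu\wedge w_\mu=0$,

$$\sum_{\mu<\lambda}t_{\mu\lambda}(w_\mu\wedge w_\lambda)(w_\mu\wedge w_\lambda)^\dagger=E\wedge E'.$$

The right side can be any matrix unit on $\Lambda^2\mathbb C^K$. By Eq. (10), for any pairs $I,I'\subset K$ we can therefore choose $E$ and $E'$ so that

$$Y=4z_K\sum_{\mu<\lambda}t_{\mu\lambda}s_\mu s_\lambda \tag{12}$$

has mean $\pm\langle{:}\hat a_I^\dagger\hat a_{I'}{:}\rangle$. Because $z_K^2=1$,

$$\mathbb E|Y|^2=16\sum_{\mu<\lambda}|t_{\mu\lambda}|^2\le32\|h\|^2\|h'\|^2\le128r^2.$$

Similarly, $2z_J\sum_\mu h_\mu s_\mu$ with $|J|=2$ estimates any $\pm\langle{:}\hat a_i^\dagger\hat a_k{:}\rangle$ with $i,k\in J$, and its second moment is at most $8r$. By Wick's theorem, $\hat a_I^\dagger\hat a_{I'}$ differs from its antisymmetrized form by a constant and at most two such one-body terms, with coefficients $\pm\frac12$. This gives the variance bound. Median-of-means estimation and a union bound give the shot count. ∎

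Koizumi *et al.* [5] proved that, for $2\le N\le r/2$ and $\epsilon$ below an absolute constant, any adaptive single-copy protocol needs $\Omega(N^2/\epsilon^2)$ shots for this task. At half filling, or any fixed lower filling fraction, Theorem 4 meets their bound up to the logarithm while using one circuit.

*Discussion and conclusions.—* Exact tomography of a general 2-RDM requires $r(r+1)/2$ orbital bases, and random bases attain this number. The D and Q conditions can lower it to $r+1$ when most natural orbitals are pinned. Eight auxiliary orbitals lower it to one for every state, because their electrons move two-body information into higher correlations of the measured occupations. Each reconstruction is a linear system or semidefinite program of polynomial size.

These counts concern exact recovery with complex spin-orbital rotations. They do not preclude the approximate accuracy that Refs. [7,10] obtain from fewer bases. Theorems 1–3 do not bound the conditioning of the reconstruction, and our shot bound uses $2r$ auxiliary orbitals. When $N\ll r$, the randomized protocol of Ref. [5] has the better shot bound. We leave open the tradeoff between auxiliary orbitals and shots, and whether the term $r+1$ in Theorem 2 is optimal.

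## Supplemental Material

*Proof of part 2 of the Lemma.—* The argument is a degeneration in the spirit of the Horace method for polynomial interpolation [21].

Work in the exterior algebra generated by $e_1,\dots,e_n$ and $f_1,\dots,f_n$. Let $\Lambda^{j,k}$ be spanned by products of $j$ vectors and $k$ covectors. Then $\Lambda^{2,2}$ is the space of matrices on $\Lambda^2\mathbb C^n$, and the algebra product $x_px_q$ agrees with $x_p\wedge x_q$ up to an overall sign. For a basis $u$, put

$$Z_1(u)=\mathrm{span}\{x_p\},\qquad Z_2(u)=\mathrm{span}\{x_px_q\}.$$

The element $\omega=\sum_px_p$ does not depend on the basis.

We prove that $\binom{n+1}2$ spaces $Z_2(u)$ can span $\Lambda^{2,2}$. This is trivial for $n=2$. Assume it for some $n\ge2$ and add an index $0$. We must span

$$\Lambda^{2,2}\oplus e_0f_0\Lambda^{1,1}\oplus e_0\Lambda^{1,2}\oplus f_0\Lambda^{2,1} \tag{S1}$$

with $\binom{n+1}2+n+1$ bases of $\mathbb C^{n+1}$.

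For every such basis, $(\omega+e_0f_0)Z_1\subseteq Z_2$. There are at least $n+2$ bases, so by part 1 their generic span contains $(\omega+e_0f_0)e_0f_j=e_0\omega f_j$ for $1\le j\le n$. It therefore suffices to span (S1) with these elements adjoined.

Given a basis $u$ of $\mathbb C^n$ and a covector $\phi$, put $\phi_p=\phi(u_p)$. Lift $u$ to $u'_0=e_0$, $u'_p=u_p+t\phi_pe_0$. The dual basis is $v'_0=f_0-t\phi$, $v'_p=v_p$, and

$$x'_0x'_p=e_0f_0x_p-t\,e_0\phi x_p,\qquad x'_px'_q=x_px_q+t\,e_0(\phi_qu_p-\phi_pu_q)v_pv_q. \tag{S2}$$

*Step 1: monomials from one basis.* Call a finite list *attainable* if it is a limit of lists, each contained in a single space $Z_2$. Attainability is preserved by linear combinations within the list, changes of basis and further limits.

Take all $\phi_p=1$ and let $t\to\infty$ in (S2). This shows that the list $e_0(u_p-u_q)v_pv_q$ is attainable. Put $\sigma=\sum_{p<n}e_p$ and choose

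$$u_p=e_p,\quad v_p=f_p+sf_n\quad(p<n),\qquad u_n=e_n/s-\sigma,\quad v_n=sf_n.$$

Dividing by $s$ and letting $s\to\infty$ gives

$$e_0(e_p-e_q)(f_p-f_q)f_n,\qquad e_0(e_p+\sigma)f_pf_n\qquad(p,q<n).$$

These span $e_0(G\mathcal S)f_n$, where $\mathcal S$ is the space of symmetric matrices of size $n-1$ and $G=1+\sigma\sigma^T$. Since $G\mathcal S=G^{1/2}\mathcal SG^{-1/2}$, a change of basis removes $G$. Conjugation by diagonal matrices with widely separated entries then degenerates $\mathcal S$ to the triangular matrices.

After relabeling, we have the following. For any indices $k\ne i$ and any linear order $\preceq$ on the other indices, the list

$$\{e_ke_lf_jf_i:\ l\preceq j\} \tag{S3}$$

is attainable.

*Step 2: the last summand.* For $k=1,\dots,n$, use (S3) with $i=0$ and the order $k+1\prec\dots\prec n\prec1\prec\dots\prec k-1$. Consider a monomial $e_ke_lf_jf_0$. If $j=l$, it occurs in list $k$. If $j=k$, it occurs in list $l$. Otherwise one of $(k,l,j)$ and $(l,k,j)$ is cyclically ordered, so it occurs, up to sign, in list $k$ or list $l$. These $n$ lists therefore span $f_0\Lambda^{2,1}$.

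*Step 3: the third summand.* One more list (S3) supplies $e_0$ times

$$e_lf_jf_n\qquad(1\le l\le j<n). \tag{S4}$$

We claim that (S4), the elements $\omega f_j$, and $\binom n2-1$ suitable spaces $\phi Z_1(u)$ span $\Lambda^{1,2}$. We use two families and take rescaled limits of $\phi x_p$ as $s\to\infty$, ignoring signs.

For each $i<j<n$, take $\phi=f_j$, $v_i=f_i$, and $v_l=f_l+sf_i$ for $l\ne i$. Then $u_l=e_l$ for $l\ne i$, and the limits include

$$e_lf_if_j\qquad(l\ne i). \tag{S5}$$

For each $j\le n-2$, take $\phi=f_j+f_{n-1}/s$. Put $v_l=f_l+sf_n$ for $j<l<n$, and $v_l=f_l$ otherwise. Then $u_l=e_l$ for $l<n$, and the limits include

$$e_if_if_j\ \ (i<j),\qquad e_jf_jf_{n-1},\qquad e_lf_jf_n\ \ (j<l<n). \tag{S6}$$

The two families use $\binom{n-1}2+n-2=\binom n2-1$ spaces.

Monomials without $f_n$ are covered by (S5) and the first two types in (S6). Monomials $e_lf_jf_n$ with $l<n$ are covered by (S4) and the last type in (S6). The remaining ones follow from

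$$e_nf_nf_j=\omega f_j-\sum_{l<n}e_lf_lf_j.$$

Spanning persists for large finite $s$, which proves the claim.

*Step 4: assembly.* Choose $\binom{n+1}2=(n+1)+\big[\binom n2-1\big]$ generic pairs $(u,\phi)$. The following nonempty Zariski-open conditions then hold together:

- All the spaces $Z_2(u)$ span $\Lambda^{2,2}$, by induction.
- The first $n+1$ spaces $Z_1(u)$ span $\Lambda^{1,1}$, by part 1.
- The remaining spaces $\phi Z_1(u)$ satisfy the claim of Step 3.

Lift the first $n+1$ bases with $t=0$ and the others with $t\ne0$. The first group supplies $e_0f_0\Lambda^{1,1}$. By (S2), each basis in the second group then supplies $e_0\phi Z_1(u)$. With Steps 2 and 3, this gives the last three summands of (S1). Modulo these, $x'_px'_q=x_px_q$, which gives the first summand.

Finally, replace the $n+1$ attainable lists by sufficiently close lists from actual bases. Spanning persists, and the total number of bases is $\binom{n+2}2$. ∎

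*Proof of Eq. (11).—* By the minimum-norm solution of a linear system, it suffices to show that

$$\sum_\mu|w_\mu^\dagger Xw_\mu|^2\ge\frac{\|X\|_F^2}{2r} \tag{S7}$$

for all $4\times4$ matrices $X$. The restricted columns $w_\mu$ are jointly distributed as $\Sigma^{-1/2}g_\mu$, where the $g_\mu\in\mathbb C^4$ are independent standard complex Gaussian vectors and $\Sigma=\sum_\mu g_\mu g_\mu^\dagger$. For any matrix $B$,

$$\mathbb E|g^\dagger Bg|^2=\|B\|_F^2+|\mathrm{Tr}B|^2.$$

Choose an absolute constant $L$ such that restricting this expectation to $\|g\|\le L$ leaves at least $0.9\|B\|_F^2$ for all $B$. Apply Hoeffding's inequality to the finitely many coefficients of the truncated quadratic form. With failure probability $O(e^{-cr})$, it gives

$$\sum_\mu|g_\mu^\dagger Bg_\mu|^2\ge0.8\,r\|B\|_F^2\quad\text{for all }B.$$

Bernstein's inequality for the entries of $\Sigma$ gives $\|\Sigma\|\le1.25r$, with failure probability of the same form.

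Take $B=\Sigma^{-1/2}X\Sigma^{-1/2}$, for which $\|B\|_F\ge\|X\|_F/\|\Sigma\|$. Since $0.8/1.25^2>1/2$, we obtain (S7). A union bound over the fewer than $r^4$ sets $K$ completes the proof. ∎
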